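# Restricting and Learning Sparsely Activated Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study threshold circuits and ReLU networks with arbitrary real weights in which few units are active on each input. We prove that if a network of depth $d$ and size $s$ has at most $e$ active units on every input and computes the parity of $n$ bits, then
$$n\le O\big(\max\{e/d,\ d/e\}\big)^{\min\{e,d\}}\log s .$$
Known circuits attain this form with exponent $\min\{e,d-1\}$, so the size–depth–energy tradeoff for parity is determined up to one layer. The previous lower bound, due to Uchizawa, is trivial once $e\ge\log n$. The proof rests on a plank theorem for the cube that depends on how many halfspaces contain a point, and not on how many there are.

We also show that if each of $L$ hidden layers has at most $k$ active units on most inputs, then the network is close to a function of noise sensitivity $O(k)^L\sqrt{\delta\log s}$. This bound is tight up to a factor $2^{O(L)}$. It gives quasipolynomial-time learning of sparsely activated networks of any constant depth, under both the uniform and Gaussian distributions. Such a result was known only for one hidden layer.

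## 1 Introduction

The cost of a neural network is usually measured by its size and depth. A third measure is the number of units that are active on a given input. Firing is expensive for biological neurons, and this led Uchizawa, Douglas and Maass [UDM06] to define the *energy* of a threshold circuit as the largest number of gates that output $1$ together. The same measure has appeared in machine learning, where trained transformers are observed to activate a small fraction of their ReLU units on each input [LYB+23]. Different inputs may activate different units, so a sparsely activated network need not be close to a small one.

In circuit complexity, the basic test of such a restriction is parity. Threshold circuits of depth $d$ compute parity with $O(dn^{1/(d-1)})$ gates [SRK91, BBL92], and hence with that much energy. Uchizawa [Uch20] proved that a circuit of depth $d$ and energy $e$ for parity has size $s$ with
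$$\log_2 s\ \ge\ \frac{n}{e\,2^{e+d}\log^e n}.$$
This says nothing when $e\ge\log n$. Even at depth two, it does not exclude polynomial-size circuits of logarithmic energy, although the best construction there uses linear energy.

In learning theory, Awasthi, Dikkala, Kamath and Meka [ADKM24] showed that ReLU networks with one sparsely activated hidden layer are learnable in quasipolynomial time under the uniform distribution. Their motivation came from deep architectures, but their analysis uses the fact that every hidden unit is active on a halfspace. This fails from the second layer on. Both lines of work lead to the same question:

> *Can a deep network with few active units, but a huge number of units to choose from, oscillate much more than a narrow network of the same depth?*

In this work we show that it cannot. A layer with $k$ active units gains a factor $O(k)$, as a layer of width $k$ does, and the size of the network enters only through its logarithm.

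### 1.1 Main Results

Our networks have $L$ hidden layers, so their depth is $d=L+1$. They may mix threshold and ReLU units, and they may use arbitrary real weights and skip connections (Definition 2.1). For a network of energy at most $e$, write
$$\Gamma=\max\{e/L,\ L/e\}.$$
Our main result is the following tradeoff.

**Theorem 1.1** (Corollary 4.2, informal). *If a network with $L$ hidden layers, size $s$ and energy $e$ computes the parity of $n$ bits, then $n\le O(\Gamma)^{\min\{e,L+1\}}\log s$.*

For comparison, circuits of size only $\max\{e,L\}$ compute parity whenever $n<\max\{2,\Gamma-1\}^{\min\{e,L\}}$ (Proposition A.1). The two exponents agree when $e\le L$, and they differ by one when $e>L$.

In particular, fix the depth $d$ and a constant $\varepsilon>0$. Energy $n^{(1-\varepsilon)/d}$ forces size $\exp(\Omega(n^\varepsilon))$, whereas energy $O(n^{1/(d-1)})$ permits linear size. For large $n$, Theorem 1.1 improves on the bound of [Uch20] for every $e$ and $d$.

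The tradeoff follows from a structural statement that is not specific to parity.

**Theorem 1.2** (Theorem 4.1, informal). *Unless $\log s$ exceeds $n/O(\Gamma)^{\min\{e,L+1\}}$, the network is an affine function on some subcube of dimension $n/O(\Gamma)^{\min\{e,L\}}$.*

The proof makes the entire activation pattern constant on the subcube. For this purpose the dimension is optimal up to the constant in $O(\Gamma)$.

Our second result concerns typical inputs, and it allows sparsity to fail on some of them.

**Theorem 1.3** (Theorem 5.3, informal). *Take any network with $L$ hidden layers and size $s$, and set its Boolean output to $0$ whenever some layer has more than $k$ active units. The resulting function has average sensitivity $O(k)^L\sqrt{n\log s}$ and noise sensitivity $O(k)^L\sqrt{\delta\log s}$.*

Polynomial regression then gives learning algorithms.

**Corollary 1.4** (Corollary 5.4, informal). *Under the uniform or Gaussian distribution, networks that have at most $k$ active units per layer on a $1-\gamma$ fraction of inputs are agnostically learnable to excess error $\gamma+O(\varepsilon)$ in time $n^{O(k)^{2L}\log s\cdot\log(1/\varepsilon)/\varepsilon^2}$.*

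The running time is quasipolynomial when $L$ is constant and $k$, $\log s$ and $1/\varepsilon$ are polylogarithmic. An exponent growing like $k^L$ is unavoidable for statistical query algorithms, because the class contains all parities on fewer than $k^L$ variables [BFJ+94].

Finally, the sensitivity bound is tight. It determines the average-case tradeoff for parity with no gap in the number of layers.

**Theorem 1.5** (Corollary 5.5 and Proposition A.2, informal). *Let $k\ge40$. Consider networks with $L$ hidden layers that, on $90\%$ of inputs, compute parity with at most $k$ active units per layer. Their minimum size is $\exp\big(n/\Theta(k)^{2L}\big)$, up to a factor $O(nkL)$.*

### 1.2 Proof Overview

It helps to start on a line. If every point of an interval lies in at most $k$ of a collection of halflines, then at most $2k$ of their endpoints lie inside the interval. A sparse layer therefore cuts each existing piece into at most $2k+1$ pieces, which is the recursion familiar from narrow networks [Tel16]. The cube contains no lines. We give two substitutes for this count, one for the worst case and one for the average case.

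#### 1.2.1 Finding a Subcube

**A plank theorem for sparse layers.** Let $g_1,\dots,g_m$ be the pre-activations of one layer. We look for a point $v\in[-1,1]^n$ that is far from all of their zero sets. Bang's argument [Ban51] finds such a point by maximizing a function that has a convex crease along each hyperplane, minus a quadratic penalty. The classical conclusion deteriorates with $m$. We instead add up terms that are at most $1$ and vanish when $g_j\le0$. The sum is then bounded by the number of active units.

**Irregular weights.** The maximizer may lie on the boundary of the solid cube, and the directions that remain available there may carry little of a unit's weight. We therefore optimize over faces as well as points, and we normalize each $g_j$ by its maximum on the current face. Passing to a smaller face can only increase the normalized terms. This forces the free coordinates of the maximizer into $[-1/2,1/2]$. We obtain a face of dimension at least $n/2$ containing a ball of radius $\Omega(\sqrt n/k)$ on which no unit changes state (Theorem 3.1).

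**Rounding.** Leave each coordinate free with probability $\Theta(1/k)$, and round the others according to $v$. Each unit fails to be constant with probability $\exp(-\Omega(n/k^2))$, so a union bound handles exponentially many units (Lemma 3.2). We then repeat on the next layer. A layer that costs more than expected leaves correspondingly many units active, and we charge this to the total energy.

#### 1.2.2 Bounding the Sensitivity

**Working inside a cell.** The first few layers partition the cube into cells, and on each cell the next layer consists of halfspaces. There are too many cells to apply a global sensitivity bound to each. We localize Kane's bound for unions of halfspaces [Kan14] to an arbitrary set $P$, at the additive cost of the boundary of $P$ (Lemma 5.1). These costs sum to the sensitivity of the preceding layers.

**Passing from a union to a layer.** We use the random thinning argument of Qin, Yao, Zhao and Zhou [QYZZ26]. Keep each unit with probability $1/(k+1)$. An edge on which the active set changes, and which has a sparse endpoint, is then cut by the union of the retained halfspaces with probability $\Omega(1/k)$. Thus each layer multiplies the sensitivity by $O(k)$.

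### 1.3 Related Work

Table 1 lists the closest results.

| Reference | Model | Result |
|---|---|---|
| [Uch20] | Depth-2 threshold circuits for parity | $\log_2 s\ge n/(e\log^e n)$ |
| [Uch20] | Depth-$d$ threshold circuits for parity | $\log_2 s\ge n/(e2^{e+d}\log^e n)$ |
| **This work** | Depth-$d$ threshold or ReLU networks for parity | $\log s\ge n/O(\Gamma)^{\min\{e,d\}}$ |
| [ADKM24] | One $k$-sparse ReLU layer, norm bounds $W,B$ | Squared average sensitivity $O(k^4W^2\sqrt n\log(ns)+k^3B^2\sqrt{\log s})$ |
| [QYZZ26] | $k$-out-of-$s$ threshold of halfspaces, $k\le s/2$ | Noise sensitivity $O(k\sqrt{\delta\log(s/k)})$ |
| **This work** | $L$ layers, truncated at $k$ active units | Noise sensitivity $O(k)^L\sqrt{\delta\log s}$ |

*Table 1: Bounds for sparsely activated networks.*

Uchizawa and Takimoto [UT08] proved a size bound of $2^{\Omega(n/e^d)}$ for inner product. Uchizawa and Abe [UA23] handled larger depths for circuits of bounded weight. Both arguments use communication complexity, so neither applies to parity.

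When all gates are counted, Impagliazzo, Paturi and Saks [IPS97] showed that parity needs $\Omega(n^{1/(2(d-1))})$ gates of arbitrary weight. Zhou and Li [ZL26] recently raised the exponent to $2/(3(d-1))$, up to logarithmic factors. Their proof belongs to a line of work on slicing the cube, in which one shifts to a fractional point and then rounds it. Yehuda and Yehudayoff [YY21] introduced this approach using Bang's lemma, and Klein [Kle23] developed it further. We use the same two stages. Those results, like Ball's plank theorem [Bal91], lose polynomially in the number of hyperplanes or in how many of them read each variable. In our setting both numbers can be exponential.

For learning, [ADKM24] treat real-valued networks with bounded norms, and they allow sparsity to fail with inverse-polynomial probability. We treat Boolean or bounded outputs, with arbitrary weights and any failure probability. Li, Sha, Jiang, Gao and Han [LSJ+26] obtained nearly tight sample complexity bounds in the one-layer model. Random sampling as a tool for the low levels of an arrangement goes back to Clarkson and Shor [CS89].

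### 1.4 Discussion and Future Directions

Our results leave the following questions.

- For $e>L$, we do not determine whether the exponent in Theorem 1.1 should be $L$ or $L+1$. The extra factor arises because independent rounding in the last hidden layer needs about $k^2\log s$ variables. We also do not know whether the factor $\log s$ must multiply the whole bound in the worst case.
- Enforcing sparsity by keeping the $k$ largest pre-activations is a different matter. The largest of the affine functions $2a|x|-a^2$, for $a=0,\dots,n$, identifies the Hamming weight $|x|$. Any analogue of our results for such layers needs an additional assumption.
- Our subcube is found by a nonconvex optimization. An efficient construction might lead to satisfiability algorithms for circuits of low energy.

**Organization.** Section 2 fixes notation. Section 3 proves the plank theorem and two restriction lemmas, and Section 4 derives the tradeoff from them. Section 5 contains the sensitivity bounds and their consequences for learning. The matching constructions appear in Appendix A.

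## 2 Preliminaries

### 2.1 Basic Notation

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $t_+=\max\{t,0\}$. The letter $e$ always denotes energy.

The *cube* is $\{-1,1\}^n$. For a vertex $x$, let $|x|$ be the number of coordinates equal to $-1$, let $\chi(x)=(-1)^{|x|}$, and let $x^{\oplus i}$ be $x$ with coordinate $i$ flipped. *Parity* means $\mathbf 1[\chi(x)=1]$ or its complement. A *subcube* $Q$ is obtained by fixing some coordinates. We write $\mathrm{fr}(Q)$ for its free coordinates, $\dim Q$ for their number, and $\overline Q$ for its convex hull.

We use three standard estimates.

- If $\xi$ has independent coordinates in $[-1,1]$ and $\|\theta\|=1$, then $\Pr[\langle\theta,\xi-\mathbb E\xi\rangle\ge r]\le\exp(-r^2/2)$ for $r\ge0$ (Hoeffding's inequality).
- A binomial variable of mean $M$ is below $M/2$ with probability at most $\exp(-M/8)$.
- For nonempty $\Sigma\subseteq\{-1,0,1\}^n$ and a uniform vertex $x$,
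$$\mathbb E\max_{\sigma\in\Sigma}\langle\sigma,x\rangle\le\sqrt{2n\log|\Sigma|}.\tag{1}$$

### 2.2 Networks and Activation Patterns

**Definition 2.1.** A *network* of size $s\ge1$ has $s$ hidden units, arranged in $L\ge1$ layers. The *pre-activation* $z_j$ of unit $j$ is an affine function of the input $x\in\mathbb R^n$ and the outputs of units in earlier layers. A ReLU unit outputs $(z_j)_+$, and a threshold unit outputs $\mathbf 1[z_j>0]$. The unit is *active* if $z_j>0$.

The *output* $f$ is an affine function of $x$ and the outputs of all hidden units. The network's *classifier* is $F=\mathbf 1[f>0]$.

Let $S_\ell(x)$ be the set of active units in layer $\ell$. The *pattern* of $x$ is $(S_1(x),\dots,S_L(x))$, and the *energy* is $\max_{x\in\{-1,1\}^n}\sum_\ell|S_\ell(x)|$.

A threshold circuit of depth $d$ is the classifier of a network with $d-1$ layers of threshold units. The circuit literature also counts the output gate, which changes size and energy by at most one.

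**Fact 2.2.** *On the set of inputs with prescribed $S_1,\dots,S_{\ell-1}$, each pre-activation in layer $\ell$ agrees with an affine function of $x$. On the set of inputs with a prescribed pattern, $f$ agrees with an affine function of $x$.*

This follows by induction on the layers, since each earlier unit outputs $0$, $1$ or its own pre-activation throughout the set.

### 2.3 Sensitivity and Learning

A map $\Pi$ on the cube *cuts* an edge if it takes different values at the endpoints. Its *average sensitivity* is
$$\mathrm{AS}(\Pi)=\sum_{i=1}^n\Pr_x[\Pi(x)\ne\Pi(x^{\oplus i})]=2^{1-n}\cdot\#\{\text{edges cut by }\Pi\}.$$
Let $\partial P$ be the set of edges with exactly one endpoint in $P$. Summing over the fibers $P$ of $\Pi$ gives
$$\sum_P|\partial P|=2^n\,\mathrm{AS}(\Pi).\tag{2}$$

Let $\mathcal D$ be the uniform distribution on the cube or the standard Gaussian distribution on $\mathbb R^n$. For $\delta\in(0,1/2]$, let $x,y\sim\mathcal D$ be a $(1-2\delta)$-correlated pair. The *noise sensitivity* of a $\{0,1\}$-valued function $F$ is $\mathrm{NS}_\delta(F)=\Pr[F(x)\ne F(y)]$.

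The noise operator $T_{1-2\delta}F(x)=\mathbb E[F(y)\mid x]$ multiplies the degree-$t$ part of $F$ by $(1-2\delta)^t$. Consequently $\mathrm{NS}_\delta(F)$ is nondecreasing in $\delta$; see [O14].

**Theorem 2.3.** *Each of the following algorithms runs in time $\mathrm{poly}((n+1)^D,1/\varepsilon)$ and succeeds with probability at least $9/10$.*

1. ([KKMS08]; see [FKV20] for this form.) *Suppose every member of a class of $\{0,1\}$-valued functions is within $L_1(\mathcal D)$ distance $\alpha$ of a polynomial of degree $D$. Given examples with marginal $\mathcal D$ and arbitrary binary labels, $L_1$ regression outputs a hypothesis of error at most $\mathrm{opt}+\alpha+\varepsilon$. Here $\mathrm{opt}$ is the best error in the class.*
2. ([LMN93, KOS08].) *Suppose a $[0,1]$-valued function is within squared $L_2(\mathcal D)$ distance $\alpha$ of a polynomial of degree $D$. The low-degree algorithm learns it from random examples to squared error $\alpha+\varepsilon$.*

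## 3 Restricting a Sparse Layer

This section shows how to make one layer constant on a large subcube. Section 3.1 finds a fractional point far from all the hyperplanes, and Section 3.2 rounds it. Section 3.3 gives a simpler lemma for use when the energy is smaller than the depth.

Throughout the section, $g_1,\dots,g_m$ are affine functions on $\mathbb R^n$ with $m\ge1$, and
$$S(y)=\{j:g_j(y)>0\}.$$

### 3.1 A Plank Theorem

The theorem below makes no sparsity assumption. Its parameter $\tau$ records how crowded the chosen point is.

**Theorem 3.1.** *For every real $k\ge1$ there are a subcube $Q$, a point $v\in\overline Q$ and a real $\tau\ge0$ with the following properties. Put $\Lambda=k(1+\tau/k)^3$ and $\eta=2^{-15}/\Lambda$. Then:*

1. *$\dim Q\ge n/2$;*
2. *$\tau\le|S(v)|$ and $\tau\le\max_{x\in Q}|S(x)|$;*
3. *$S(z)=S(v)$ for every $z\in\overline Q$ with $\|z-v\|\le\eta\sqrt n$.*

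*Proof.* Let $\varphi(t)=(t_++t_+^2)/2$. For a subcube $Q$, let $M_j(Q)=\max_{x\in Q}g_j(x)$. For $y\in\overline Q$, define
$$T(Q,y)=\sum_{j:\,M_j(Q)>0}\varphi\Big(\frac{g_j(y)}{M_j(Q)}\Big),\qquad G(Q,y)=\frac n8-\sum_{i\in\mathrm{fr}(Q)}y_i^2-\frac{n-\dim Q}{4}.$$
The function $T(Q,\cdot)$ is convex and satisfies $0\le T(Q,y)\le|S(y)|$. Moreover,
$$T(Q',y)\ge T(Q,y)\qquad\text{whenever }Q'\subseteq Q\text{ and }y\in\overline{Q'}.\tag{3}$$
Indeed, every nonzero term has $0<g_j(y)\le M_j(Q')\le M_j(Q)$.

Choose $(Q,v)$ to maximize $(k+T(Q,v))\,G(Q,v)$. A maximizer exists by compactness. Put $\tau=T(Q,v)$ and $G_0=G(Q,v)$. Comparing with the center of the whole cube gives
$$G_0\ge\frac{kn}{8(k+\tau)}>0.\tag{4}$$
Positivity of $G_0$ implies item 1, and it also gives $\sum_{i\in\mathrm{fr}(Q)}v_i^2\le n/8$. Item 2 follows from $T(Q,y)\le|S(y)|$ and convexity. We prove item 3 in three steps.

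**Step 1: Every free coordinate satisfies $|v_i|\le1/2$.** Let $i\in\mathrm{fr}(Q)$. By convexity, we can replace $v_i$ by one of $\pm1$ to get a point $v'$ with $T(Q,v')\ge\tau$. Let $Q'$ be obtained from $Q$ by fixing coordinate $i$ to that value. Then $T(Q',v')\ge\tau$ by (3), and
$$G(Q',v')=G_0+v_i^2-\tfrac14 .$$
Maximality forces $v_i^2\le1/4$. In particular, $v$ lies in the relative interior of $\overline Q$.

**Step 2: Each term is nearly linear close to $v$.** Let $y\in\overline Q$ and $\Delta=y-v$, and suppose that $r=\|\Delta\|\le\sqrt n/(16\Lambda)$. The vector $\Delta$ is supported on $\mathrm{fr}(Q)$, so
$$G(Q,y)=G_0(1-u),\qquad\text{where }u=\frac{2\langle v,\Delta\rangle+r^2}{G_0}.$$
Since $|\langle v,\Delta\rangle|\le r\sqrt{n/8}$ and $r\le\sqrt n/16$, we have $|u|\le r\sqrt n/G_0$. By (4), this is at most $1/2$. Maximality therefore gives
$$T(Q,y)-\tau\le(k+\tau)\frac{u}{1-u}\le(k+\tau)(u+2u^2).$$
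Put $a=2(k+\tau)v/G_0$. Using $G_0\le n$ and then (4), we obtain
$$T(Q,y)-\tau\le\langle a,\Delta\rangle+\frac{3(k+\tau)nr^2}{G_0^2}\le\langle a,\Delta\rangle+\frac{192\Lambda r^2}{n}.\tag{5}$$

For each $j$ with $M_j(Q)>0$, write $t_j=g_j/M_j(Q)$. Use the subgradient $\varphi'(t)=0$ for $t\le0$ and $\varphi'(t)=(1+2t)/2$ for $t>0$, and define
$$D_j(y)=\varphi(t_j(y))-\varphi(t_j(v))-\varphi'(t_j(v))\big(t_j(y)-t_j(v)\big).$$
Each $D_j$ is nonnegative. Also, $T(Q,y)-\tau=\langle b,\Delta\rangle+\sum_jD_j(y)$ for a vector $b$ that does not depend on $y$.

By (5), $\langle b-a,\Delta\rangle\le192\Lambda r^2/n$ for all sufficiently small $\Delta$ supported on $\mathrm{fr}(Q)$. Hence the linear form $\langle b-a,\cdot\rangle$ vanishes on such vectors, and (5) becomes
$$\sum_jD_j(y)\le\frac{192\Lambda r^2}{n}.$$
Since $3\eta\le1/(16\Lambda)$, it follows that
$$D_j(y)\le1728\Lambda\eta^2<\frac{\eta}{18}\qquad\text{for all }y\in\overline Q\text{ with }\|y-v\|\le3\eta\sqrt n.\tag{6}$$

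**Step 3: No function changes sign close to $v$.** Suppose that $z\in\overline Q$ satisfies $\|z-v\|\le\eta\sqrt n$, and that $j$ belongs to exactly one of $S(z)$ and $S(v)$. Then $M_j(Q)>0$. Write $t=t_j$, and choose $\sigma\in Q$ with $t(\sigma)=1$.

For every $w\in\overline Q$, the point $(1-\eta)z+\eta w$ is within $3\eta\sqrt n$ of $v$, so (6) applies to it. There are two cases.

- Suppose $t(v)\le0<t(z)$. The point $y=(1-\eta)z+\eta\sigma$ has $t(y)\ge\eta$. Thus $D_j(y)=\varphi(t(y))\ge\eta/2$, contradicting (6).

- Suppose $t(z)\le0<t(v)$, and put $\alpha=t(v)$. Whenever $t(y)\le0$,
$$D_j(y)=\frac{\alpha^2-(1+2\alpha)t(y)}2\ge\frac{\alpha^2-t(y)}2 .$$
If $\alpha\ge1/8$, then $D_j(z)\ge1/128$, contradicting (6). Otherwise let $w=(4v-\sigma)/3$, which lies in $\overline Q$ by Step 1. It satisfies $t(w)=(4\alpha-1)/3<-1/6$. The point $y=(1-\eta)z+\eta w$ then has $t(y)\le-\eta/6$. Thus $D_j(y)\ge\eta/12$, again contradicting (6). ∎

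### 3.2 Rounding to a Subcube

We now convert the ball from Theorem 3.1 into a subcube. Let $C_0=2^{34}$.

**Lemma 3.2.** *For every real $k\ge1$ there is a real $\tau$, with $0\le\tau\le\max_{x\in\{-1,1\}^n}|S(x)|$, for which the following holds. Put $\Lambda=k(1+\tau/k)^3$. If*
$$n\ge C_0\Lambda^2\log(m+1),$$
*then there is a subcube of dimension at least $n/(C_0\Lambda)$ on which $S$ is constant and $|S|\ge\tau$.*

*Proof.* Take $Q,v,\tau,\eta$ from Theorem 3.1, and put $\rho=\eta/4$. Choose a random subcube $Q'\subseteq Q$ as follows. Independently for each $i\in\mathrm{fr}(Q)$, leave coordinate $i$ free with probability $\rho$. Otherwise fix it to a random sign of mean $v_i$.

Fix $j$, and let
$$B_j=\{z\in\overline Q:\mathbf 1[g_j(z)>0]\ne\mathbf 1[g_j(v)>0]\}.$$
This set is convex, and each of its points is at distance more than $\eta\sqrt n$ from $v$.

Let $\sigma\in Q$ maximize $g_j$ if $j\notin S(v)$, and minimize $g_j$ if $j\in S(v)$. Let $\xi$ be the vertex of $Q'$ that agrees with $\sigma$ on $\mathrm{fr}(Q')$. It maximizes or minimizes $g_j$ on $Q'$ accordingly. Hence $Q'$ meets $B_j$ if and only if $\xi\in B_j$.

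The coordinates of $\xi$ are independent. Its mean $(1-\rho)v+\rho\sigma$ is within $2\rho\sqrt n=\eta\sqrt n/2$ of $v$, and is therefore at distance at least $\eta\sqrt n/2$ from $B_j$. If $B_j$ is nonempty, separate it from the mean by a hyperplane at that distance. Hoeffding's inequality then gives
$$\Pr[Q'\cap B_j\ne\emptyset]\le\exp(-\eta^2n/8).$$

The dimension of $Q'$ is binomial with mean at least $\eta n/8$. It is below $\eta n/16$ with probability at most $\exp(-\eta n/64)\le\exp(-\eta^2n/8)$.

The hypothesis on $n$ gives $\eta^2n/8\ge2\log(m+1)$, so some choice of $Q'$ avoids all $m+1$ bad events. On this subcube $S=S(v)$, and its dimension is at least $\eta n/16\ge n/(C_0\Lambda)$. ∎

### 3.3 Layers That Are Usually Inactive

When there are more layers than active units, we cannot afford to lose a constant factor in every layer. The next lemma either spends a unit of energy or loses very few variables.

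**Lemma 3.3.** *Let $0<\varepsilon\le1/10$ and $n\ge16\log(m+1)/\varepsilon$. Let $S_0$ be the set of $j$ for which $g_j$ is positive on the whole cube. At least one of the following holds:*

*(a) some $g_j$ with $j\notin S_0$ is positive throughout a subcube of dimension at least $\varepsilon n$;*

*(b) $S=S_0$ throughout a subcube of dimension at least $(1-5\varepsilon)n$.*

*Proof.* Suppose that (a) fails, and put $r=\lceil\varepsilon n\rceil$. For $j\notin S_0$, let $\sigma^j$ be a vertex maximizing $g_j$. Let $W_j$ be the sum of the $r$ smallest absolute values among the coefficients of the variables in $g_j$.

Leave those $r$ coordinates free and fix the others according to $\sigma^j$. The minimum of $g_j$ on this subcube is $g_j(\sigma^j)-2W_j$, which is at most $0$ because (a) fails. Consequently $g_j(x)\le0$ whenever $x$ differs from $\sigma^j$ in at least $r$ coordinates.

Now let $u=4r+\lceil8\log(m+1)\rceil$, so that
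$$u\le4\varepsilon n+16\log(m+1)\le5\varepsilon n.$$
Fix the first $u$ coordinates to uniformly random signs. By Hoeffding's inequality, fewer than $r$ of them differ from $\sigma^j$ with probability at most $\exp(-u/8)\le1/(m+1)$. A union bound over $j\notin S_0$ gives (b). ∎

## 4 The Size–Depth–Energy Tradeoff

We apply the lemmas of Section 3 layer by layer. Let $C=C_0\exp(6)$.

**Theorem 4.1.** *Consider a network with $L$ hidden layers, size $s$ and energy at most $e$, where $e\ge1$ is an integer. Put $\Gamma=\max\{e/L,L/e\}$. If*
$$n\ge(C\Gamma)^{\min\{e,L+1\}}\log(s+1),$$
*then its pattern is constant on a subcube of dimension at least $n/(C\Gamma)^{\min\{e,L\}}$. In particular, its output is affine on that subcube.*

*Proof.* Suppose that the active sets of the first $\ell-1$ layers are constant on a subcube. By Fact 2.2, the pre-activations of layer $\ell$ are affine functions of its free coordinates. We may therefore apply Section 3 within that subcube. We take $m=s$, padding the layer with copies of the constant function $-1$.

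**Case 1: $e>L$.** Put $k=e/L=\Gamma$. Starting from the whole cube $Q_0$, we construct subcubes $Q_0\supseteq Q_1\supseteq\dots\supseteq Q_L$ and numbers $\tau_1,\dots,\tau_L$. Writing $\Lambda_r=k(1+\tau_r/k)^3$, we maintain two properties:

- for each $r\le\ell$, the set $S_r$ is constant on $Q_\ell$ and has size at least $\tau_r$;
- $\dim Q_\ell\ge n/\prod_{r\le\ell}(C_0\Lambda_r)$.

Given $Q_{\ell-1}$, let $\tau_\ell$ be the number supplied by Lemma 3.2 for layer $\ell$. Some input in $Q_{\ell-1}$ activates at least $\tau_\ell$ units of this layer. The energy bound at that input gives
$$\tau_1+\dots+\tau_\ell\le e=kL.$$
Since $\Lambda_r\le k\exp(3\tau_r/k)$, it follows that
$$\Lambda_1\cdots\Lambda_{\ell-1}\Lambda_\ell^2\le k^{\ell+1}\exp(6L).$$
The hypothesis $n\ge(Ck)^{L+1}\log(s+1)$ now implies $\dim Q_{\ell-1}\ge C_0\Lambda_\ell^2\log(s+1)$. Lemma 3.2 therefore supplies $Q_\ell$.

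At the end, $\Lambda_1\cdots\Lambda_L\le k^L\exp(3L)$. Hence $\dim Q_L\ge n/(Ck)^L$, as required.

**Case 2: $e\le L$.** Put $\varepsilon=e/(10L)=1/(10\Gamma)$. Start at the first layer, and repeatedly apply Lemma 3.3 and pass to the subcube it provides.

- After outcome (a), one more unit is active throughout the subcube, and we remain in the same layer.
- After outcome (b), the active set of the layer is constant, and we move to the next layer.

We stop when all layers are finished or when (a) has occurred $e$ times. In the latter case, $e$ distinct units are active throughout the subcube, so no other unit is active anywhere on it. In both cases the pattern is constant.

Note that $(1-5\varepsilon)^L\ge\exp(-10\varepsilon L)=\exp(-e)$. Before any application of the lemma, outcome (a) has occurred at most $e-1$ times. The current dimension is therefore at least
$$n\varepsilon^{e-1}\exp(-e)\ge\frac{n}{\varepsilon(28\Gamma)^e}\ge\frac{16\log(s+1)}{\varepsilon}.$$
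Thus every application is valid. The final dimension is at least $n\varepsilon^e\exp(-e)\ge n/(C\Gamma)^e$. ∎

The bound for parity is now immediate.

**Corollary 4.2.** *If the classifier of such a network computes parity on $\{-1,1\}^n$, then*
$$n\le3(C\Gamma)^{\min\{e,L+1\}}\log(s+1).$$

*Proof.* Otherwise Theorem 4.1 gives a subcube of dimension at least $3\log2>2$ on which $f$ is affine. The classifier is a halfspace on this subcube. A halfspace cannot compute the parity of two or more variables. ∎

## 5 Average Sensitivity, Noise Sensitivity and Learning

This section treats networks that are sparse only on typical inputs. Section 5.1 bounds the number of edges that one layer cuts inside a given set. Section 5.2 sums this bound over cells and layers, and Section 5.3 derives the consequences.

Fix an integer $k\ge1$. An input *overflows* at layer $\ell$ if $|S_\ell(x)|>k$. The *truncated classifier* $F^{\le k}$ equals $0$ on inputs that overflow at some layer, and equals $F$ elsewhere.

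### 5.1 One Layer Inside a Cell

Let $P\subseteq\{-1,1\}^n$ be arbitrary, and let $h_j=\mathbf 1[g_j>0]$ for affine functions $g_1,\dots,g_m$. Let $\sigma^j\in\{-1,1\}^n$ record the signs of the coefficients of $g_j$, with either sign chosen for a zero coefficient. Put
$$M(x)=\max\{0,\langle\sigma^1,x\rangle,\dots,\langle\sigma^m,x\rangle\}.$$
An edge is *inside* $P$ if both of its endpoints lie in $P$. When $P$ is the whole cube, the next lemma is Kane's argument [Kan14].

**Lemma 5.1.** *For every $R\subseteq\{1,\dots,m\}$, the function $H_R=\bigvee_{j\in R}h_j$ cuts at most $\sum_{x\in P}M(x)+|\partial P|$ edges inside $P$.*

*Proof.* If $H_R(x)=1$, let $\sigma(x)=\sigma^j$ for the least $j\in R$ with $h_j(x)=1$. Otherwise let $\sigma(x)=0$. For an edge $\{x,y\}$ in direction $i$, we claim that
$$\sigma_i(x)x_i+\sigma_i(y)y_i\ge\mathbf 1[H_R(x)\ne H_R(y)].\tag{7}$$

If $H_R$ vanishes at both endpoints, both sides are zero. Otherwise let $j\in R$ be the least index for which $h_j$ equals $1$ at an endpoint, say at $x$. Then $\sigma(x)=\sigma^j$.

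- If $h_j(y)=1$, then $\sigma(y)=\sigma^j$ as well, and both sides are zero.
- If $h_j(y)=0$, then $g_j(x)>g_j(y)$, so $\sigma_i^jx_i=1$. The left side is then at least $1-H_R(y)$, which equals the right side.

Sum (7) over the edges inside $P$. The left side becomes $\sum_{x\in P}\langle\sigma(x),x\rangle$ with one term omitted for each edge of $\partial P$. Each omitted term has absolute value at most $1$, and $\langle\sigma(x),x\rangle\le M(x)$. ∎

Let $S^{\le k}(x)$ equal $\{j:h_j(x)=1\}$ if this set has at most $k$ elements, and let it equal a special symbol $\bot$ otherwise. We bound its sensitivity by the thinning argument of [QYZZ26].

**Lemma 5.2.** *The map $S^{\le k}$ cuts at most $3(k+1)\big(\sum_{x\in P}M(x)+|\partial P|\big)$ edges inside $P$.*

*Proof.* Consider an edge cut by $S^{\le k}$. We can name its endpoints $x,y$ so that at most $k$ of the $h_j$ equal $1$ at $y$, and some $h_{j_0}$ equals $1$ at $x$ but not at $y$. Indeed, if one endpoint has value $\bot$, call it $x$. Otherwise the two sets differ, so one of them is not contained in the other.

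Include each index in $R$ independently with probability $p=1/(k+1)$. With probability at least
$$p(1-p)^k\ge\frac1{3(k+1)},$$
the set $R$ contains $j_0$ and no index that is active at $y$. In that event $H_R$ cuts the edge. Averaging Lemma 5.1 over $R$ proves the bound. ∎

### 5.2 Summing over the Layers

**Theorem 5.3.** *Let $q=6k+7$. Every network with $L$ hidden layers and size $s$ satisfies*
$$\mathrm{AS}(F^{\le k})\le7q^L\sqrt{n\log(s+1)}.$$
*Under both the uniform and Gaussian distributions, and for every $\delta\in(0,1/2]$, it also satisfies*
$$\mathrm{NS}_\delta(F^{\le k})\le10q^L\sqrt{\delta\log(s+1)}.$$

*Proof.* Let $\Pi_\ell(x)$ list $S_1(x),\dots,S_\ell(x)$, except that the list ends with $\bot$ in place of the first set that overflows. Let $I_\ell=\mathrm{AS}(\Pi_\ell)$, so that $I_0=0$. Call a fiber of $\Pi_\ell$ *live* if its list does not contain $\bot$. There are at most $(s+1)^{k\ell}$ live fibers.

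An edge cut by $\Pi_\ell$ is either cut by $\Pi_{\ell-1}$ or lies inside a live fiber of $\Pi_{\ell-1}$. On each such fiber, the units of layer $\ell$ are active on halfspaces, by Fact 2.2.

Let $\Sigma$ consist of the zero vector and the sign vectors of all these halfspaces, over all live fibers. Then $|\Sigma|\le(s+1)^{1+k(\ell-1)}$. Since $1+k(\ell-1)\le q^{\ell-1}$, inequality (1) gives
$$\mathbb E\max_{\sigma\in\Sigma}\langle\sigma,x\rangle\le a_\ell,\qquad\text{where }a_\ell=q^{(\ell-1)/2}\sqrt{2n\log(s+1)}.$$
Sum Lemma 5.2 over the live fibers and use (2). This yields
$$I_\ell\le I_{\ell-1}+6(k+1)(a_\ell+I_{\ell-1})\le q(I_{\ell-1}+a_\ell).$$
Since $q\ge13$, we conclude that
$$I_L\le q^L\sqrt{2n\log(s+1)}\sum_{r\ge0}q^{-r/2}\le2q^L\sqrt{n\log(s+1)}.$$

The function $F^{\le k}$ is a halfspace on each live fiber of $\Pi_L$, and it is zero on the other fibers. Applying Lemma 5.1 in the same way gives
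$$\mathrm{AS}(F^{\le k})\le I_L+2(a_{L+1}+I_L)\le7q^L\sqrt{n\log(s+1)}.$$

For noise sensitivity we use the reduction of Peres [Per04]. Put $N=\lfloor1/\delta\rfloor$, and choose a random linear map $A:\mathbb R^N\to\mathbb R^n$ as follows.

- In the uniform case, each row of $A$ independently has a single nonzero entry, which is a uniform sign in a uniform position.
- In the Gaussian case, the entries of $A$ are independent centered Gaussians of variance $1/N$.

Let $y\in\{-1,1\}^N$ and $i\in\{1,\dots,N\}$ be uniform. In both cases $(Ay,Ay^{\oplus i})$ is a $(1-2/N)$-correlated pair from $\mathcal D$.

For each fixed $A$, the function $F^{\le k}\circ A$ is the truncated classifier of a network on $N$ inputs with the same size and depth. Therefore
$$\mathrm{NS}_\delta(F^{\le k})\le\mathrm{NS}_{1/N}(F^{\le k})=\frac{\mathbb E_A\,\mathrm{AS}(F^{\le k}\circ A)}N\le7q^L\sqrt{\frac{\log(s+1)}N}.$$
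The result follows from $1/N\le2\delta$. ∎

### 5.3 Consequences

**Corollary 5.4.** *Let $\mathcal D$ be the uniform or Gaussian distribution, and let $\varepsilon\in(0,1/2)$. Consider the networks with $L$ hidden layers and size at most $s$ that overflow with probability at most $\gamma$ under $\mathcal D$. For some*
$$D=O\Big((6k+7)^{2L}\log(s+1)\,\frac{\log(1/\varepsilon)}{\varepsilon^2}\Big),$$
*the following tasks can be performed in time $(n+1)^{O(D)}$ with probability at least $9/10$:*

1. *agnostically learning their classifiers to error $\mathrm{opt}+\gamma+3\varepsilon$;*
2. *learning their clipped outputs $\min\{1,f_+\}$ from random examples to squared error $O(\gamma+\varepsilon)$.*

*Proof.* We approximate by a truncated noise operator, as in [FKV20]. Put
$$\delta=\frac{\varepsilon^2}{100q^{2L}\log(s+1)},\qquad D=\Big\lceil\frac{\log(1/\varepsilon)}{2\delta}\Big\rceil.$$
Write $H=F^{\le k}$, and let $p$ be the part of $T_{1-2\delta}H$ of degree at most $D$. By Theorem 5.3 and the choice of $D$,
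$$\|H-T_{1-2\delta}H\|_1=\mathrm{NS}_\delta(H)\le\varepsilon,\qquad\|T_{1-2\delta}H-p\|_2\le(1-2\delta)^D\le\varepsilon.$$
Thus $\|F-p\|_1\le\gamma+2\varepsilon$, and the first part of Theorem 2.3 proves item 1.

Since $|H-T_{1-2\delta}H|\le1$, we also have $\|F-p\|_2\le\sqrt\gamma+\sqrt\varepsilon+\varepsilon$. Apply this to each classifier $\mathbf 1[f>\theta]$, and integrate using
$$\min\{1,f_+\}=\int_0^1\mathbf 1[f>\theta]\,d\theta.$$
The clipped output is then within the same $L_2$ distance of a polynomial of degree $D$. The second part of Theorem 2.3 proves item 2. ∎

**Corollary 5.5.** *Suppose that on at least $90\%$ of the cube, a network with $L$ hidden layers and size $s$ does not overflow and agrees with parity. Then*
$$\log(s+1)\ge\frac{n}{77(6k+7)^{2L}}.$$

*Proof.* The function $F^{\le k}$ agrees with parity at both endpoints of at least $80\%$ of the edges. Hence $\mathrm{AS}(F^{\le k})\ge0.8n$, and Theorem 5.3 gives the bound. ∎

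## Appendix A Matching Constructions

Both constructions extract the digits of an integer-valued affine function, a standard device for threshold circuits [SRK91, BBL92, Uch20].

Let $B$ be such a function on the cube. Fix an even base $\kappa\ge2$ and integers $\mu,u\ge1$. When $0\le B<u\kappa^\mu$, let $a_1,\dots,a_\mu$ be the base-$\kappa$ digits of $\lfloor B/u\rfloor$, with the most significant digit first. For $1\le r\le\mu$ and $1\le a<\kappa$, consider the gate
$$h_{r,a}=\mathbf 1\Big[B-u\sum_{p<r}a_p\kappa^{\mu-p}\ge au\kappa^{\mu-r}\Big].$$
We arrange these gates in one of two ways.

- **In parallel.** Put the gates for digit $r$ in layer $r$. Then $a_r=\sum_ah_{r,a}$, which is the expression fed to later gates, and $a_r\bmod2=\sum_a(-1)^{a+1}h_{r,a}$. This uses $\mu$ layers of $\kappa-1$ gates. If $B<0$, no gate is active.
- **In series.** Give each gate its own layer, taking the gates for each digit in decreasing order of $a$. Add large negative weights from the earlier gates for the same digit. At most one gate per digit is then active, so $a_r=\sum_aa\,h_{r,a}$ and $a_r\bmod2=\sum_{a\text{ odd}}h_{r,a}$. This uses $\mu(\kappa-1)$ layers and has energy at most $\mu$.

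### A.1 The Worst Case

The following is essentially the known upper bound. We include it to make the comparison with Section 4 precise.

**Proposition A.1.** *Let $\mu=\min\{e,L\}$, and let $\kappa$ be the largest even integer not exceeding $\Gamma+1$. For every $n$, there is a threshold network with at most $L$ hidden layers, energy at most $e$ and size at most $\max\{e,L\}$ whose pattern is nonconstant on every subcube of dimension greater than $n/\kappa^\mu$. If $n<\kappa^\mu$, its output can be chosen to compute parity.*

*Proof.* Take $B=|x|$ and $u=\lfloor n/\kappa^\mu\rfloor+1$. Use the parallel arrangement if $e\ge L$, and the serial arrangement otherwise. The bounds on size, depth and energy follow from $\mu(\kappa-1)\le\max\{e,L\}$.

The pattern determines $\lfloor|x|/u\rfloor$, which is nonconstant on every subcube of dimension at least $u$. If $n<\kappa^\mu$, then $u=1$. Since $\kappa$ is even, the parity of $|x|$ is then $a_\mu\bmod2$. ∎

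### A.2 The Average Case

Here we use the size of the network to place a typical input in a narrow tail window of one of many linear forms. The choice of forms follows Nazarov's random polytopes [Naz03].

**Proposition A.2.** *For all $n,L\ge1$ and $k\ge40$, there is a threshold network with $L$ hidden layers and size*
$$s\le O(nkL)\cdot\exp\big(50n/(k/40)^{2L}\big)$$
*that, on at least $90\%$ of the cube, does not overflow and agrees with parity.*

*Proof.* Put $\kappa=2\lfloor k/40\rfloor$ and $K=\kappa^L$, so that $k/40\le\kappa\le k/20$. Define
$$b=\min\Big\{n,\Big\lceil\frac n2+\frac{5n}{2K}\Big\rceil\Big\},\qquad\theta=2b-n.$$
Let $Y$ be binomial with parameters $n$ and $1/2$, and let $p=\Pr[Y\ge b]$. The entropy estimate for binomial coefficients and the inequality $\theta\le5n/K+2$ give
$$p\ge\frac{\exp(-\theta^2/n)}{n+1}\ge\frac{\exp(-50n/K^2-8)}{n+1}.$$

We also have
$$\Pr[Y\ge b+K]\le\exp(-5)\,p.\tag{8}$$
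This is clear if $b=n$. Otherwise $\theta\ge5n/K$. For $b\le r\le n$, the ratio $\Pr[Y=r+1]/\Pr[Y=r]$ is at most $(n-b)/b\le1-\theta/n$. Applying this $K$ times proves (8).

Let $m=\lceil4/p\rceil$, and choose independent uniform vertices $\sigma^1,\dots,\sigma^m$. For each $j$, put
$$B_j(x)=\#\{i:x_i=\sigma_i^j\}-b.$$
Build the parallel arrangement for each $B_j$, with $u=1$ and $\mu=L$. Add the gate $\mathbf 1[B_j\ge0]$ to the first layer. The size is at most $m\kappa L$, as claimed.

Let $\pi_j$ be the alternating sum of the gates for the last digit of $B_j$. Define the output by
$$f(x)=(-1)^{n-b}\sum_{j=1}^m\chi(\sigma^j)\big(\mathbf 1[B_j\ge0]-2\pi_j\big).$$
If $B_j<0$, no gate with index $j$ is active, and its contribution to $f$ is zero. If $0\le B_j<K$, its contribution is $(-1)^{n-b+B_j}\chi(\sigma^j)=\chi(x)$.

Fix $x$. The number $X$ of indices with $B_j(x)\ge0$ is binomial, with mean between $4$ and $5$. Thus $\Pr[X=0]\le\exp(-4)$, and Chebyshev's inequality gives $\Pr[X>20]\le5/15^2$. By (8), the probability that some $B_j(x)$ is at least $K$ is at most $5\exp(-5)$. These three bounds sum to less than $1/10$.

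Outside these events, $f(x)=X\chi(x)$ with $X\ge1$, and every layer has at most $20\kappa\le k$ active units. Averaging over $x$ gives a choice of $\sigma^1,\dots,\sigma^m$ with the required property. ∎

When $n/(k/40)^{2L}\ge\log(nkL)$, this network has
$$\mathrm{AS}(F^{\le k})\ge0.8n=\Omega\big((k/40)^L\sqrt{n\log(s+1)}\big).$$
The average sensitivity bound in Theorem 5.3 is therefore tight up to a factor $2^{O(L)}$. The same holds for its noise sensitivity bound under the uniform distribution, by taking $\delta=1/n$.
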